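\documentclass[12pt,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\K}{\mathcal K}

\begin{document}

\title{Sharp threshold for hierarchical structure formation in many-body systems with attractive power-law potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $N$ particles on a line with pair potential $|x|^\alpha$, released at rest from random positions in a slab that oscillates homologously. We determine the largest scale on which their motion has become nonlinear. For the sheet model, $\alpha=1$, we prove that this scale grows from the bottom up and spans $N^{2b+o(1)}$ particles after $b\log N/\log\log N$ collapses, for every $0<b<1/2$. For $1<\alpha<2$ we prove that it stalls at no more than $\lfloor1/(\alpha-1)\rfloor$ particles, with equality when $1/(\alpha-1)$ is not an integer. The box-counting dimension then stays equal to one until a large-scale mode reaches finite amplitude. That mode is identified from an exact dispersion relation for the finite slab.
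\end{abstract}
\maketitle

\section{Introduction}

An attractive system can build structure out of random initial data in two ways. Small scales may become nonlinear first and be followed by ever larger ones, or a large-scale instability may appear while the small scales are still smooth. The first route, hierarchical clustering, is the one associated with fractal distributions.

Koyama and Konishi~\cite{KK} asked which one-dimensional potentials $|x|^\alpha$ produce fractals. With $N=65536$ they measured a box-counting dimension $0.83$ at $\alpha=9/8$ and saw no fractal at $\alpha=3/2$. They supported this with the growth rate $\propto|k|^{(1-\alpha)/2}$ of an infinite static medium. That analysis does not locate a threshold, and it does not describe a finite system that collapses repeatedly.

In this paper we treat the finite $N$-body system directly. We prove that, as $N\to\infty$, unlimited bottom-up growth occurs at $\alpha=1$ and at no $\alpha\in(1,2)$. We find its rate at $\alpha=1$ and the size at which it stalls for $\alpha>1$.

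Section~\ref{sec:model} defines the model and Sec.~\ref{sec:review} reviews earlier work. Section~\ref{sec:results} states the $N$-body theorems. Section~\ref{sec:linear} solves the linear problem, and Sec.~\ref{sec:end} discusses the scope of the results. The theorems are proved in the appendices.

\section{Model}\label{sec:model}

Let $1\le\alpha<2$, $\beta=\alpha-1$ and $f(x)=\sgn(x)|x|^\beta$, with $f(0)=0$. The equations of motion are~\cite{MPT,KK}
\begin{equation}
\ddot x_i=-\frac gN\sum_{k=1}^Nf(x_i-x_k),\qquad x_i(0)=q_i,\quad\dot x_i(0)=0,\label{eq:N}
\end{equation}
where $q_1<\dots<q_N$ is an ordered independent sample from a density $\rho$ on $[-1,1]$. Our estimates hold for every solution of (\ref{eq:N}), so uniqueness is not needed. Except in Theorem~\ref{th:uniform} we take
\begin{equation}
\rho(q)=Z^{-1}(1-q^2)^{-\beta/2},\qquad g=\frac{Z\sin(\pi\beta/2)}{\pi\beta},\label{eq:rho}
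\end{equation}
with $Z$ a normalization. The constant $g$ only fixes the unit of time. At $\alpha=1$ we have $g=1$ and $\rho=1/2$, which is the cold-random condition of Ref.~\cite{KK}.

For cold data the collisionless Boltzmann equation has the Lagrangian form
\begin{equation}
\ddot X(q,t)=-g\int f\big(X(q,t)-X(y,t)\big)\rho(y)\,dy,\qquad X(q,0)=q,\quad\dot X(q,0)=0.\label{eq:X}
\end{equation}
With the density (\ref{eq:rho}) it is solved by (see Sec.~\ref{sec:linear})
\begin{equation}
X=a(t)q,\qquad\ddot a=-f(a),\qquad\dot a^2=\tfrac2\alpha(1-|a|^\alpha).\label{eq:a}
\end{equation}
Here $a(t+\tau)=-a(t)$ with $\tau=\sqrt{2/\alpha}\,\mathrm B(1/\alpha,1/2)$. The slab collapses to a point at the times $t_m=(m+\frac12)\tau$.

We measure the departure of a pair from this motion by
\begin{equation}
\sigma_{ij}=|D_{ij}-a|+|\dot D_{ij}-\dot a|,\qquad D_{ij}=\frac{x_i-x_j}{q_i-q_j}.\label{eq:sigma}
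\end{equation}
The \emph{nonlinear scale}, counted in particles, is
\begin{equation}
W(t)=1+\max\{|i-j|:\ \sigma_{ij}(t')>\tfrac14\text{ for some }t'\le t\},
\end{equation}
with $W=1$ if there is no such pair.

Below, ``w.h.p.'' means with probability tending to one as $N\to\infty$ at fixed $\alpha$, and $O_P$ denotes a bound in probability. Positive constants $c,C$ are independent of $N$ and may change from line to line.

\section{Earlier work on the sheet model and its extensions}\label{sec:review}

Fractal structure and its bottom-up growth in the finite sheet model were found numerically in Refs.~\cite{KK1,KK2}. Later studies of infinite or periodic systems, static or expanding, obtained clustering exponents from simulations and scaling arguments~\cite{GJS,MR,BJS}. Romero and Ascasibar~\cite{RA} simulated the finite cold slab up to $N=10^6$. They observed that the time of departure from (\ref{eq:a}) grows very slowly with $N$, and stressed that a logarithmic law was unproven.

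On the rigorous side, the mean-field limit of the sheet model is known on fixed time intervals for solutions with bounded density~\cite{Hauray}. The solution (\ref{eq:a}) violates that hypothesis at each collapse. Failure of mean-field approximations at times of order $\log N$ is known near unstable homogeneous equilibria~\cite{HN}.

Several of our tools are known. Pulsating gravitating layers go back to Antonov; see Ref.~\cite{MK}. The profile (\ref{eq:rho}) is the equilibrium of the trapped repulsive Riesz gas~\cite{Ag}, whose homologous motion through collapse is described in Ref.~\cite{KS}. We use an integral identity of P\'olya and Szeg\H o~\cite{PS} (see Ref.~\cite{Fo} for Gegenbauer expansions in the Riesz gas) and Yoshida's hypergeometric solution of variational equations~\cite{Yo}. The passage from linear to nonlinear growth of the fastest mode follows the scheme of Ref.~\cite{GS}. To our knowledge, the theorems below and the spectrum (\ref{eq:disp}) are new.

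\section{Growth of the nonlinear scale}\label{sec:results}

\subsection{The case $\alpha=1$}

\begin{theorem}\label{th:sheet}
Let $\alpha=1$ and $0<b<1/2$. There is $C=C(b)$ such that, for any integers $m=m_N$ with $1\le m\le b\log N/\log\log N$, w.h.p.
\begin{equation}
\big|\log W(m\tau)-2m\log\log N\big|\le C\,(m+\log\log N).\label{eq:law}
\end{equation}
\end{theorem}

Thus the nonlinear scale gains a factor of order $(\log N)^2$ per collapse. Since $W$ is nondecreasing, it reaches $N^y$ particles, for $0<y<1$, at time
\[
\Big(\frac y2+o(1)\Big)\,\tau\,\frac{\log N}{\log\log N}.
\]
The intermediate scales are reached one after another, and all of them in a time $o(\log N)$.

\subsection{The case $1<\alpha<2$}

Divide $[-1,1]$ into consecutive intervals $J_i$ of $\rho$-mass $1/N$. Put $\xi(q,t)=x_i(t)-a(t)q$ for $q\in J_i$, and $\varepsilon=\|\xi\|+\|\dot\xi\|$ in the supremum norm. Section~\ref{sec:linear} shows that the largest linear growth rate $\gamma>0$ is attained by one polynomial mode, or exceptionally by two. Let $\Pi$ be the $L^2(\rho)$ projection onto these modes.

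\begin{theorem}\label{th:power}
Let $1<\alpha<2$. There are $\theta,\delta_0,C>0$, depending only on $\alpha$, with the following property. For each $\delta\in(0,\delta_0)$ there is a random time $T_N=(2\gamma)^{-1}\log N+O_P(1)$ such that w.h.p.:

(i) $\delta/C\le\varepsilon(T_N)\le C\delta$, and $\|(1-\Pi)\xi\|+\|(1-\Pi)\dot\xi\|\le C\delta^{1+\theta}$ at time $T_N$.

(ii) For all $1\le t\le T_N$,
\begin{equation}
\Big\lceil\frac1{\alpha-1}\Big\rceil-1\ \le\ W(t)\ \le\ \Big\lfloor\frac1{\alpha-1}\Big\rfloor.\label{eq:stair}
\end{equation}

(iii) For all $t\le T_N$ with $|a(t)|\ge1/2$ and all $1/N\le h\le1$, the particles occupy between $1/(Ch)$ and $C/h$ boxes of length $h$.
\end{theorem}

The two bounds in (\ref{eq:stair}) coincide unless $1/(\alpha-1)$ is an integer. Nonlinear groups of $k\ge2$ particles therefore appear for $\alpha<1+1/k$ and do not appear for $\alpha>1+1/k$. These thresholds accumulate at the sheet model. The first is $\alpha=3/2$, above which not even one pair becomes nonlinear before $T_N$. By (iii), the box-counting dimension is one down to the mean interparticle distance.

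The bounds (\ref{eq:stair}) also hold for the uniform density of Ref.~\cite{KK}, whose motion is not homologous. Call a solution of (\ref{eq:X}) \emph{regular} on $[0,T]$ if the quotients
\[
D^0_{qy}(t)=\frac{X(q,t)-X(y,t)}{q-y}
\]
form a relatively compact subset of $C^1[0,T]$ and satisfy $|D^0_{qy}|+|\dot D^0_{qy}|\ge c>0$. The curve in $\mu$-space may then fold and wind, but it remains a bi-Lipschitz image of $[-1,1]$.

\begin{theorem}\label{th:uniform}
Let $1<\alpha<2$ and $\rho=1/2$, and define $W$ with $D^0_{q_iq_j}$ in place of $a$ in (\ref{eq:sigma}). Equation (\ref{eq:X}) has a regular solution up to a time strictly later than its first shell crossing. For every $T>0$ up to which it is regular, $W(T)$ satisfies (\ref{eq:stair}) w.h.p.
\end{theorem}

\section{Analysis of linear perturbation}\label{sec:linear}

\subsection{Modes of the finite slab}

Let $0<\beta<1$ and define
\[
\K u(q)=g\beta\int|q-y|^{\beta-1}u(y)\rho(y)\,dy .
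\]
The Gegenbauer polynomials $e_n=C_n^{((1-\beta)/2)}$ form an orthogonal basis of $L^2(\rho)$. The P\'olya--Szeg\H o identity~\cite{PS} states that on $[-1,1]$
\begin{equation}
\K e_n=\mu_ne_n,\qquad\mu_n=\prod_{j=1}^n\Big(1-\frac\beta j\Big),\qquad\mu_0=1.
\end{equation}
Integrating $\K1=1$ from $0$ to $q$ gives $g\int f(q-y)\rho(y)\,dy=q$, which proves (\ref{eq:a}). For $\beta=0$ this last identity is immediate.

Linearizing (\ref{eq:X}) about $aq$ gives $\ddot\xi+|a|^{\beta-1}(1-\K)\xi=0$. The coefficient of $e_n$ obeys
\begin{equation}
\ddot u+\lambda|a|^{\alpha-2}u=0,\qquad\lambda=1-\mu_n.\label{eq:hill}
\end{equation}
The function $|a|^{\alpha-2}$ is locally integrable and has period $\tau$. Solutions therefore continue uniquely through each collapse.

\subsection{Dispersion relation}

Following Yoshida~\cite{Yo}, put $z=|a|^\alpha$. By (\ref{eq:a}), Eq.~(\ref{eq:hill}) becomes
\[
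z(1-z)u_{zz}+\Big[1-\frac1\alpha-\Big(\frac32-\frac1\alpha\Big)z\Big]u_z+\frac\lambda{2\alpha}u=0 .
\]
This is hypergeometric, with parameters $p_\pm$ determined by
\[
p_++p_-=\frac12-\frac1\alpha,\qquad p_+-p_-=\nu=\Big[\Big(\frac1\alpha-\frac12\Big)^2+\frac{2\lambda}\alpha\Big]^{1/2}.
\]
The solutions leaving a collapse with $(u,\dot u)=(1,0)$ and $(0,1)$ are
\[
u_1={}_2F_1(p_+,p_-;1-\tfrac1\alpha;z),\qquad
u_2=\sqrt{\tfrac\alpha2}\,z^{1/\alpha}\,{}_2F_1(p_++\tfrac1\alpha,p_-+\tfrac1\alpha;1+\tfrac1\alpha;z).
\]
At the next turning point $z\to1$ and $\frac d{dt}\sqrt{1-z}\to-\sqrt{\alpha/2}$. Gauss's connection formula gives there
\[
u_1=\frac{\sqrt\pi\,\Gamma(1-1/\alpha)}{\Gamma(\frac12+p_+)\Gamma(\frac12+p_-)},\qquad
\dot u_2=\frac{\sqrt\pi\,\Gamma(1/\alpha)}{\Gamma(\frac12-p_+)\Gamma(\frac12-p_-)}.
\]
The coefficient in (\ref{eq:hill}) is even about the collapse. Half the trace of the monodromy matrix is therefore
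\[
\Delta(\lambda)=2u_1\dot u_2-1=\frac{2\cos\pi p_+\cos\pi p_-}{\sin(\pi/\alpha)}-1=\frac{\cos\pi\nu}{\sin(\pi/\alpha)}.
\]
For $n\ge1$ the Floquet multipliers are $-e^{\pm\gamma_n\tau}$, where
\begin{equation}
\cosh(\gamma_n\tau)=\frac{\cos\pi(\nu_n-1)}{\sin(\pi/\alpha)},\qquad
\nu_n^2=\Big(\frac12+\frac1\alpha\Big)^2-\frac{2\mu_n}\alpha.\label{eq:disp}
\end{equation}
The translation mode has $\Delta=1$ and $\gamma_0=0$.

\subsection{Stability and selection of a wavelength}

As $n$ runs from $1$ to $\infty$, $\nu_n-1$ increases strictly from $-(\frac1\alpha-\frac12)$ to $\frac1\alpha-\frac12$. At both ends $\Delta=-1$, and in between $\Delta<-1$. Hence $\gamma_1=0$, every mode $n\ge2$ is unstable, and $\gamma_n\to0$.

Expanding (\ref{eq:disp}) at $\mu_n=0$ gives
\[
(\gamma_n\tau)^2\sim\frac{4\pi|\cot(\pi/\alpha)|}{(\alpha+2)\,\Gamma(2-\alpha)}\;n^{1-\alpha}.
\]
The power law of Ref.~\cite{KK} is thus the short-wavelength tail of the spectrum.

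The rate is largest when $\nu_n$ is nearest to $1$. The fastest mode $n_*$ is therefore one of the two indices whose $\mu_n$ bracket
\[
\mu_*=\frac{(2-\alpha)(3\alpha+2)}{8\alpha}.
\]
Let $H_n=\sum_{j\le n}1/j$. Then $\log\mu_n=-\beta H_n+O(\beta^2)$ uniformly in $n$, while $\log\mu_*=\log\frac58-\frac75\beta+O(\beta^2)$. With Euler's constant $\gamma_E$ we obtain
\begin{equation}
n_*\sim e^{7/5-\gamma_E}\,(8/5)^{1/(\alpha-1)}\qquad(\alpha\downarrow1).
\end{equation}

At fixed $n$ we have $\nu_n=\frac12+\beta(2H_n-1)+O(\beta^2)$, so $\cosh(\gamma_n\tau)\to2H_n-1$ as $\alpha\downarrow1$. In this limit a high mode gains a factor of about $4\log n$ per collapse, whereas in the infinite medium all scales grow equally fast. This explains the logarithm in Theorem~\ref{th:sheet}, although its proof does not use this limit.

\section{Concluding remark}\label{sec:end}

We have shown that the nonlinear scale of the sheet model passes through every intermediate size, according to (\ref{eq:law}). For $1<\alpha<2$ it stalls at the size (\ref{eq:stair}) until a large-scale mode has reached a small amplitude independent of $N$.

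For the two exponents simulated in Ref.~\cite{KK}, Eq.~(\ref{eq:disp}) gives $n_*=4$ at $\alpha=3/2$ and, by Stirling's formula, $n_*\approx90$ at $\alpha=9/8$. This is in line with the single large spiral and the many small whirlpools reported there. The comparison is only qualitative, because the profiles differ. The parameter that suppresses nonlinearity at the interparticle scale is $N^{-\beta}$, and it equals $1/4$ for $\alpha=9/8$ and $N=65536$. This suggests that the bottom-up growth seen at that exponent is a finite-size effect.

The theorems do not give a fractal dimension inside the nonlinear range at $\alpha=1$. For $\alpha>1$ they do not cover times after $T_N$, and we do not know whether the uniform slab stays regular forever.

\appendix

\section{Proof of Theorem \ref{th:sheet}}

Put $\ell=\log N$ and multiply all lengths by $N/2$. Write $x_i=a(t)(i-\frac{N+1}2)+\xi_i$, and let $x_{ij}=x_i-x_j$, $\xi_{ij}=\xi_i-\xi_j$. We call $d=|i-j|$ the separation of the pair. Then
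\[
\ddot\xi_i=-\frac12\sum_k\big[\sgn x_{ik}-\sgn\big(a\,(i-k)\big)\big].
\]
Call a pair \emph{inverted} when $a\,(i-k)\,x_{ik}\le0$. Only inverted pairs contribute to $\ddot\xi_i$, each by at most $1$.

On $I_p=[p\tau,(p+1)\tau]$ put $s=|t-t_p|\le\sqrt2$. Since $|a|\ge s/\sqrt2$, an inverted pair satisfies
\begin{equation}
s\,|i-k|\le\sqrt2\,|\xi_{ik}|.\label{eq:inv}
\end{equation}
If $i-k$ and $j-k$ have the same sign, particle $k$ contributes $-\frac12(\sgn x_{ik}-\sgn x_{jk})$ to $\ddot\xi_{ij}$. This vanishes unless $x_k$ lies between $x_i$ and $x_j$, in which case $(i,k)$ or $(j,k)$ is inverted.

Binomial tail bounds and a union bound give $|\xi_{ij}(0)|\le C\ell\sqrt d$ for all pairs, w.h.p. We work on this event. It implies
\begin{equation}
\sigma_{ij}=(1+o(1))\frac{|\xi_{ij}|+|\dot\xi_{ij}|}d+o(1)\qquad\text{uniformly for }d\ge\ell^3.\label{eq:conv}
\end{equation}

\subsection{Upper bound}

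We prove by induction on $p$ that, for all pairs,
\begin{equation}
|\xi_{ij}|+|\dot\xi_{ij}|\le A_p(\sqrt d+A_p)\quad(t\le p\tau),\qquad A_p=(C\ell)^{p+1}.\label{eq:H}
\end{equation}
With (\ref{eq:conv}) this gives $W(m\tau)\le CA_m^2$, the upper bound in (\ref{eq:law}).

Put $A=A_p$, $E=\ell A$ and $s_0=\ell^{-3/2}$. Let $n(t)$ be the largest separation of an inverted pair, so that $|\ddot\xi_{ij}|\le4n$. We split $I_p$ into three stages. In the first and third, $h$ solves $\ddot h=4n$ with zero data at the start of the stage.

\emph{Before the collapse, $t\le t_p-s_0$.} We have $|\xi_{ij}|\le CA(\sqrt d+A)+h$, so (\ref{eq:inv}) gives $n\le C(A^2/s^2+h/s)$. Therefore
\[
h(t)\le4\int^ts\,n\,dt'\le CA^2\log\ell+C\int^th\,dt'.
\]
Gronwall's inequality gives $h\le CA^2\log\ell$, and then $\dot h\le CA^2/s_0$. In particular
\begin{equation}
|\xi_{ij}|\le CA(\sqrt d+E),\qquad|\dot\xi_{ij}|\le CE(\sqrt d+E).\label{eq:mid}
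\end{equation}

\emph{During the collapse, $s\le s_0$.} Work as long as $|\dot\xi_{ij}|\le ME(\sqrt d+E)$ for all pairs, with $M$ a large constant. For large $N$ the constants $C$ below do not depend on $M$. Since $MEs_0=o(A)$, the first bound in (\ref{eq:mid}) persists. A pair with $|i-k|\ge R:=100M^2E^2$ has $|\dot x_{ik}|\ge|i-k|$. By (\ref{eq:inv}), it can be inverted only when $s\le CA/\sqrt{|i-k|}$.

The particles with $|k-i|\le2(d+R)$ thus change $\dot\xi_{ij}$ by at most
\[
CRs_0+CA\sqrt{d+R}\le CE(\sqrt d+E).
\]
Any other $k$ acts only while $x_k$ is between $x_i$ and $x_j$. At such times $s\le CA/\sqrt d$, so
\[
|x_{ik}|\le|x_{ij}|\le|a|d+|\xi_{ij}|\le CA(\sqrt d+E).
\]
This lasts at most $CA(\sqrt d+E)/|i-k|$, and the sum over $k$ is at most $CE(\sqrt d+E)$. Taking $M$ large closes the continuity argument. So (\ref{eq:mid}) holds up to $t_p+s_0$.

\emph{After the collapse.} Now $|\xi_{ij}|\le C(A+Es)(\sqrt d+E)+h$ and $h\le s\dot h$. By (\ref{eq:inv}),
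\[
\ddot h\le C(A^2/s^2+E^2+\dot h).
\]
Hence $h+\dot h\le CE^2$. This proves (\ref{eq:H}) with $A_{p+1}=CE$.

\subsection{Lower bound}

For a large constant $K$ set
\[
Q=(e^m\ell)^K,\qquad L_0=\ell^{2m}/Q^4,\qquad L=\lfloor\ell^{2m}/Q\rfloor,\qquad L_1=L^2/L_0 .
\]
Then $\log Q=o(\ell)$ and $L_1\le N^{2b+o(1)}$. For large $N$ the constants below do not depend on $K$. If $L_0<\ell^3$, the lower bound in (\ref{eq:law}) follows from $W\ge1$. Otherwise we suppose $W(m\tau)\le L_0$ and derive a contradiction.

By (\ref{eq:conv}), every pair with separation $e=|i-k|\ge L_0$ has $|\xi_{ik}|+|\dot\xi_{ik}|\le e/3$ up to time $m\tau$. It can be inverted only when $|a|\le1/3$, and there $e/2\le|\dot x_{ik}|\le2e$. So in $I_p$, for $p<m$, it crosses at a single time $t_{ik}$. It is inverted only between $t_{ik}$ and $t_p$, and
\begin{equation}
|t_{ik}-t_p|\le2|\xi_{ik}(t_p)|/e.\label{eq:cross}
\end{equation}
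For a pair of any separation $e$, Eqs.~(\ref{eq:inv}) and (\ref{eq:H}) together with $s\le\sqrt2$ show that inversion requires
\begin{equation}
s\le CA_{p+1}/\sqrt e.\label{eq:cross2}
\end{equation}
Comparison with a third particle at separation of order $L$ gives $|\dot x_{ij}|+|\dot\xi_{ij}|\le CL$ whenever $d\le L$.

Define
\[
B_p=\max_{d\le L}|\xi_{ij}(t_p)|,\qquad U_p=\max_{d\le L}|\dot\xi_{ij}(p\tau)|\le CL,\qquad\eta_p=\ell A_{p+1}\sqrt{L_0}.
\]
By the triangle inequality, $|\xi_{ik}(t_p)|\le B_p\lceil e/L\rceil$. We claim that for $d\le L$ there is $\Gamma_{ij}\ge c\ell$ with
\begin{align}
\int_{I_p}\ddot\xi_{ij}\,dt&=-\Gamma_{ij}\,\xi_{ij}(t_p)+O(B_p\log Q+\eta_p),\label{eq:kick}\\
\int_{I_p}s\,|\ddot\xi_{ij}|\,dt&\le C(B_p+\ell B_p^2/L+\eta_p).\label{eq:moment}
\end{align}

First take $|k-i|\le2L$. By (\ref{eq:cross2}), the pairs $(i,k)$ and $(j,k)$ with separation below $L_0$ contribute $O(\eta_p)$ to both integrals. By (\ref{eq:cross}), those with separation $e\in[L_0,3L]$ are inverted only for $s\le C\min(1,B_p/e)$. They contribute $O(B_p\log Q)$ to the first integral and $O(B_p)$ to the second.

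Next take $e=|k-i|>2L$. Particle $k$ acts only between $t_{ik}$ and $t_{jk}$, with force $-\sgn x_{ik}$. Since $x_{ik}(t_{ik})=0$ and $x_{ik}(t_{jk})=x_{ij}(t_{jk})$, its impulse is
\[
-x_{ij}(t_{jk})/v_k,\qquad e/2\le v_k\le2e.
\]
While it acts we have $s\le s_k:=C\min(B_p/L,\,A_{p+1}/\sqrt e)$, and
\[
x_{ij}=\xi_{ij}(t_p)+O(Ls_k)=O(B_p).
\]
These particles therefore contribute $O(\ell B_p^2/L)$ to (\ref{eq:moment}). Those with $e\le L_1$ contribute $O(B_p\log Q)$ to (\ref{eq:kick}). For $e>L_1$ we have $Ls_k\le C\eta_p/\ell$. This proves the claim, with $\Gamma_{ij}=\sum_{e>L_1}v_k^{-1}$. This sum is at least $c\ell$ because $b<1/2$.

Apply (\ref{eq:kick}) to a pair that attains $B_p$. Since $\log Q=o(\ell)$,
\begin{equation}
c\ell B_p\le U_p+U_{p+1}+C\eta_p.\label{eq:BU}
\end{equation}
For large $K$ we have $\eta_p\le L$, and so
\begin{equation}
B_p\le CL/\ell\qquad(p<m).\label{eq:cap}
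\end{equation}
The right side of (\ref{eq:moment}) is thus $O(B_p+\eta_p)$. Taylor's formula about $(p+1)\tau$, evaluated at $t_p$ and $t_{p+1}$, now gives
\[
U_{p+1}\le C(B_p+B_{p+1}+\eta_{p+1}).
\]
Insert this in (\ref{eq:BU}), using $U_0=0$ and setting $B_{-1}=0$. For some $c_1>0$,
\begin{equation}
B_{p+1}+B_{p-1}\ge3c_1\ell B_p-C\eta_{p+1}\qquad(0\le p\le m-2).\label{eq:rec}
\end{equation}

Taylor's formula about $t=0$ likewise gives $|\xi_{ij}(0)|\le C(B_0+\eta_0)$ for $d\le L$. The variable $\xi_{1,L+1}(0)/\sqrt L$ is asymptotically standard normal, because $L\to\infty$ and $L=o(N)$. For large $K$ we also have $\eta_{p+1}=o\big((c_1\ell)^p\sqrt L/\ell\big)$, uniformly in $p\le m$. Hence $B_0\ge\sqrt L/\ell$ w.h.p., and induction in (\ref{eq:rec}) gives $B_{p+1}\ge c_1\ell B_p$.

Since $\ell^m\ge\sqrt{QL}$, we conclude that
\[
B_{m-1}\ge c_1^{m-1}\ell^{-2}\sqrt Q\,L.
\]
For large $K$ this contradicts (\ref{eq:cap}). \hfill$\square$

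\section{Proof of Theorem \ref{th:power}}\label{app:B}

Put $k_+=\lfloor1/\beta\rfloor+1$. Fix $0<\theta<\min(\beta/2,\ \beta-1/k_+)$ and let $\kappa=1-\beta+\theta$. Since $\kappa+\beta/2<1$ and $k_+\beta<2$, we have
\begin{equation}
\sup_q\int|q-y|^{-\kappa}\rho(y)\,dy<\infty,\qquad\rho\in L^{k_+},\qquad\kappa<1-1/k_+.\label{eq:kappa}
\end{equation}

\subsection{Two elementary estimates}

For $P=(u,v)\ne0$ let $G(P)=(f(u)-f(v))/(u-v)$, with $G(u,u)=f'(u)$. This function is positive and homogeneous of degree $\beta-1$. Away from the origin it is smooth near the diagonal and locally $\beta$-H\"older elsewhere. Hence
\begin{equation}
G(P)\asymp|P|^{\beta-1},\qquad|G(P)-G(P')|\le C|P-P'|^\theta\min(|P|,|P'|)^{-\kappa}.\label{eq:G}
\end{equation}
The second bound follows from H\"older continuity and scaling when $|P-P'|\le\frac12\min(|P|,|P'|)$. Otherwise it follows from the first bound.

Next let $\mathcal D$ be relatively compact in $C^1[0,T]$, with $|u|+|\dot u|\ge c$ for all $u\in\mathcal D$. If $|D-u|+|\dot D-\dot u|\le c/8$ on $[0,t]$ for some $u\in\mathcal D$, then
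\begin{equation}
\int_0^t|D|^{-\kappa}\,dt'\le C(\mathcal D).\label{eq:trans}
\end{equation}
To see this, cut $[0,T]$ into finitely many pieces on which all $u$ and $\dot u$ vary by less than $c/8$. On each piece either $|D|\ge c/4$ throughout or $|\dot D|\ge c/4$ throughout. Both cases give a bounded integral, since $\kappa<1$.

\subsection{Large scales}

The step function $aq+\xi$ satisfies the differential equation in (\ref{eq:X}) exactly. By (\ref{eq:G}) and (\ref{eq:kappa}),
\begin{equation}
\|\ddot\xi+|a|^{\beta-1}(1-\K)\xi\|\le C|a|^{-\kappa}\|\xi\|^{1+\theta},\label{eq:rem}
\end{equation}
and $|a|^{-\kappa}$ is integrable over a period.

The operator $\K$ maps the unit ball of $L^\infty$ to a bounded equicontinuous set, so it is compact. Its eigenfunctions lie in $L^2(\rho)$, so its spectrum is $\{0\}\cup\{\mu_n\}$. The monodromy matrix of (\ref{eq:hill}) is entire in $\lambda$ and has determinant one. Substituting $\lambda=1-\K$ gives the monodromy operator $\mathcal M$, which satisfies
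\[
(\mathcal M-z)(\mathcal M+z-2\Delta)=-(z^2-2z\Delta+1).
\]
By the spectral mapping theorem, the spectrum of $\mathcal M$ is contained in the set of scalar Floquet multipliers. The same argument applies on $\ker\Pi$. The linear propagator over a time $t$ is therefore $O(e^{\gamma t})$, and it is $O(e^{\gamma't})$ on $\ker\Pi$ for some $\gamma'\in(\gamma/(1+\theta),\gamma)$.

Since $\rho$ is bounded below, Kolmogorov's theorem on empirical distributions gives $\varepsilon_0:=\varepsilon(0)=O_P(N^{-1/2})$. If $\Phi_n'=e_n$, Taylor's formula gives
\[
\int\xi(q,0)\,e_n\,\rho\,dq=\frac1N\sum_i\Phi_n(q_i)-\int\Phi_n\,\rho\,dq+O(\varepsilon_0^2).
\]
Put $\chi=\|\Pi\xi(0)\|$. By the central limit theorem, $\sqrt N\chi$ converges in law to an almost surely positive variable. Define $T_N$ by $\chi e^{\gamma T_N}=\delta$. Then $T_N=(2\gamma)^{-1}\log N+O_P(1)$, and $\varepsilon_0e^{\gamma'T_N}\to0$ in probability.

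Let $w(t)=\chi e^{\gamma t}+\varepsilon_0e^{\gamma't}$. W.h.p.\ $w\le2\delta$ on $[0,T_N]$, and always $w(t')\le w(t)e^{-\gamma'(t-t')}$ for $t'\le t$. The linear solution has norm at most $C_0w$. As long as $\varepsilon\le2C_0w$, Duhamel's formula and (\ref{eq:rem}) bound the nonlinear correction by
\[
C\int_0^te^{\gamma(t-t')}|a(t')|^{-\kappa}w(t')^{1+\theta}\,dt'\le Cw(t)^{1+\theta}.
\]
For small $\delta$, continuity gives $\varepsilon\le2C_0w$ on all of $[0,T_N]$.

A nonzero solution of (\ref{eq:hill}) that starts at rest is even in $t$, so it is not the decaying Floquet solution. The $\Pi$-part of the linear solution thus has norm comparable to $\chi e^{\gamma t}$. This proves (i).

\subsection{Small scales}

Set $r=(\log N/N)^{1/\kappa}$, which is $o(1/N)$. Split the particles into \emph{groups}, namely maximal runs whose consecutive initial gaps are below $r$. By (\ref{eq:kappa}) and the inequalities of H\"older and Young, the expected number of $k_+$-tuples of diameter at most $k_+r$ is $O(N^{k_+}r^{k_+-1})=o(1)$. So w.h.p.\ every group has at most $\lfloor1/\beta\rfloor$ members.

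Also, w.h.p.,
\begin{equation}
\max_i\frac1N\sum_l\max(|q_i-q_l|,r)^{-\kappa}\le C.\label{eq:pot}
\end{equation}
Indeed, condition on one point of the unordered sample. The other terms, multiplied by $r^\kappa$, are independent, lie in $[0,1]$ and have total mean $O(\log N)$. Chernoff's bound and a union bound give (\ref{eq:pot}).

For $i,j$ in different groups we have, at almost every time,
\[
\ddot D_{ij}=-\Omega_{ij}D_{ij},\qquad\Omega_{ij}=\frac gN\sum_lG(x_i-x_l,\,x_j-x_l).
\]
The corresponding continuum coefficient is
\[
\Omega^0_{ij}=g\int G\big(a(q_i-y),\,a(q_j-y)\big)\rho(y)\,dy=|a|^{\beta-1}.
\]
For $y\in J_l$ the two arguments of $G$ differ by $O(\varepsilon+\varepsilon_0)=O(w)$. So (\ref{eq:G}) gives
\begin{equation}
|\Omega_{ij}-\Omega^0_{ij}|\le Cw^\theta\Big[|a|^{-\kappa}+\frac1N\sum_l\max(|x_i-x_l|,|x_j-x_l|)^{-\kappa}\Big].\label{eq:Om}
\end{equation}

Work as long as $\sigma\le1/8$ for all pairs from different groups. Each $l$ lies outside the group of $i$ or outside that of $j$. In the first case its term in (\ref{eq:Om}) is at most $|D_{il}|^{-\kappa}|q_i-q_l|^{-\kappa}$, with $|q_i-q_l|\ge r$. The second case is symmetric. Since $|a|+|\dot a|\ge1$, we may apply (\ref{eq:trans}) with $\mathcal D=\{\pm a\}$. Together with (\ref{eq:pot}), it shows that the bracket in (\ref{eq:Om}) has bounded integral over each interval of length $\tau$.

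The function $D_{ij}-a$ has zero initial data. It solves (\ref{eq:hill}) with $\lambda=1$ and forcing $-(\Omega_{ij}-\Omega^0_{ij})D_{ij}$. Because $\Delta(1)=-1$, the propagator of that equation grows at most linearly. Therefore
\[
\sigma_{ij}(t)\le C\sum_{p\ge0}(1+p)\,\delta^\theta e^{-\theta\gamma'p\tau}\le C\delta^\theta .
\]
For small $\delta$ this closes the continuity argument on $[0,T_N]$. Only pairs inside one group can have $\sigma_{ij}>1/4$, which proves the upper bound in (ii).

For (iii), w.h.p.\ at least $cN$ cells of length $1/N$ are occupied initially. For each $h\in[1/N,1]$ we can then choose at least $c/h$ particles with mutual initial distances at least $4h$. They belong to different groups. When $|a|\ge1/2$ they have $|D_{ij}|\ge1/4$, so they occupy different boxes. The upper bound on the number of boxes follows from $|x_i|\le1+C\delta$.

It remains to prove the lower bound in (ii). Let $k_-=\lceil1/\beta\rceil-1$; we may assume $k_-\ge2$. Since $k_-\beta<1$, we can choose
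\[
\frac1{1-\beta}<\zeta<\frac{k_-}{k_--1}.
\]
Divide $[-\frac12,\frac12]$ into cells of length $N^{-\zeta}$. The expected number of cells with at least $k_-$ particles is of order $N^{k_--\zeta(k_--1)}\to\infty$. These events are negatively correlated, so w.h.p.\ such a cell exists.

Let $i,j$ be its outermost particles. Until they meet, $D_{ij}$ is concave and lies in $(0,1]$. The terms $l=i,j$ alone then give
\[
\Omega_{ij}\ge2gN^{\zeta(1-\beta)-1}\to\infty.
\]
By Sturm comparison the two particles meet at a time $o(1)$, when $\sigma_{ij}\ge1-o(1)$. Hence $W\ge k_-$ from then on. \hfill$\square$

\section{Proof of Theorem \ref{th:uniform}}

Keep $\theta$ and $\kappa$ as in Appendix~\ref{app:B}, and put $p=\kappa/(1-\beta)>1$.

Suppose $X$ is regular on $[0,T]$. By (\ref{eq:trans}) and Jensen's inequality, the functions
\[
\Theta_q(t)=\int|X(q,t)-X(y,t)|^{\beta-1}\rho(y)\,dy
\]
are bounded in $L^p(0,T)$, uniformly in $q$. If $X+\xi$ is any other bounded solution of the differential equation, (\ref{eq:G}) gives $|\ddot\xi(q)|\le C\Theta_q\|\xi\|$. By H\"older's inequality, $\varepsilon=\|\xi\|+\|\dot\xi\|$ at most doubles on intervals of a fixed short length. So $\varepsilon\le C\varepsilon_0$ on $[0,T]$. This proves that $X$ is unique, and it gives $\varepsilon=O_P(N^{-1/2})$ for the particle system.

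Now repeat the small-scale argument of Appendix~\ref{app:B}, with $X(q)$ in place of $aq$ and $\mathcal D=\{D^0_{qy}\}$. In (\ref{eq:Om}), $w$ is replaced by $\varepsilon_0$, and $|a|^{-\kappa}$ by $\int|X(q_i)-X(y)|^{-\kappa}\rho\,dy$. As long as $\sigma\le c/8$ for pairs from different groups, we obtain
\[
\int|\Omega_{ij}-\Omega^0_{ij}|\,dt\le C\varepsilon_0^\theta,\qquad0\le\Omega^0_{ij}\le C\Theta_{q_i}.
\]
Gronwall's inequality gives $\sigma_{ij}\le C\varepsilon_0^\theta$ for these pairs. This closes the continuity argument and proves the upper bound in (\ref{eq:stair}). The proof of the lower bound is unchanged.

Finally we construct the regular solution. Start from any state whose quotients satisfy $c\le|D^0|+|\dot D^0|\le C$. Replace $f$ by the Lipschitz force $x(x^2+\eta^2)^{(\beta-1)/2}$, whose divided difference lies between $0$ and $G/\beta$. While every $(D^0,\dot D^0)$ stays within $c/4$ of its starting value, the argument for (\ref{eq:trans}) bounds $\Theta_q$ in $L^p$, uniformly in $\eta$. The same then holds for $\ddot D^0$, so the pairs $(D^0,\dot D^0)$ are uniformly H\"older in time. They therefore stay that close for a time depending only on $c$ and $C$. Letting $\eta\to0$ and using the Arzel\`a--Ascoli theorem gives a regular solution for that time.

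Let $[0,T^*)$ be the maximal interval of regularity, and suppose that no crossing occurs in it. Then every $D^0$ is positive, concave and at most $1$. By (\ref{eq:G}), $\Omega^0\ge c$, so $T^*<\infty$ by Sturm comparison. Concavity gives
\[
D^0\ge1-t/T^*,\qquad D^0+t|\dot D^0|\ge1.
\]
The first bound makes $\Omega^0\le C(1-t/T^*)^{\beta-1}$ integrable, so $|\dot D^0|\le C$. With the second, the construction above continues the solution beyond $T^*$, a contradiction. Hence a crossing occurs strictly before $T^*$. \hfill$\square$

\end{document}
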